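\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator\Leb{Leb}
\newcommand{\One}{\bm 1}
\newcommand{\murec}{\bm\mu^{\mathrm{rec}}}

\begin{document}

\title[Convergence of recursive separable permutations]{A convexity proof of the convergence of random recursive separable permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F\'eray and Rivera-Lopez proved that random recursive separable permutations converge almost surely to a random permuton. We give a short proof of this theorem. By Jensen's inequality, the average of a convex function over the suitably rescaled diagram of the permutation is a bounded submartingale, and the convergence of these averages forces that of the permutations. The argument uses no coupling, no pattern densities and no prior knowledge of the limit.
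\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
\label{ssec:model}

Let $\tau$ be a permutation of size $n$. Its \emph{points} are the pairs $(i,\tau(i))$, where $i$ is called the position and $\tau(i)$ the value. Given a position $k$ and a sign $s\in\{\oplus,\ominus\}$, the \emph{inflation} $\tau^{k,s}$ is the permutation of size $n+1$ whose points are obtained as follows.
\begin{enumerate}
\item The point $(k,\tau(k))$ splits into two points, with positions $k,k+1$ and values $\tau(k),\tau(k)+1$. They are in increasing order if $s=\oplus$, and in decreasing order if $s=\ominus$.
\item Every other point $(i,\tau(i))$ moves to
\[
\big(\,i+\One[k<i],\ \tau(i)+\One[\tau(k)<\tau(i)]\,\big).
\]
\end{enumerate}
We call the one or two points of $\tau^{k,s}$ that come from a point of $\tau$ its \emph{children}. Each point of $\tau^{k,s}$ is the child of exactly one point of $\tau$.

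Fix $p\in[0,1]$. The \emph{random recursive separable permutations} of F\'eray and Rivera-Lopez \cite{FRL} are defined by $\sigma_1=1$ and
\[
\sigma_{n+1}=\sigma_n^{K_n,S_n},\qquad n\ge1,
\]
where $K_n$ is uniform in $\{1,\dots,n\}$, the sign $S_n$ equals $\oplus$ with probability $p$, and all these variables are independent. (In \cite{FRL}, $\sigma_n$ is written $\sigma^{(n),p}$ and the point to inflate is selected through its value, which gives the same Markov chain.)

\subsection{The limiting permuton}

A \emph{permuton} is a probability measure on $[0,1]^2$ with uniform marginals; see \cite{HKMRS} and the survey \cite{BFW}. A permutation $\tau$ of size $n$ defines a permuton $\mu_\tau$, which spreads a mass $1/n$ uniformly on each of the squares
\begin{equation}\label{eq:cells}
\Big[\frac{i-1}{n},\frac in\Big]\times\Big[\frac{\tau(i)-1}{n},\frac{\tau(i)}{n}\Big],\qquad 1\le i\le n.
\end{equation}
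Permutations are said to converge when their permutons converge weakly. Our purpose is to give a simple proof of the main theorem of \cite{FRL}.

\begin{theo}[F\'eray and Rivera-Lopez]\label{thm:convergence}
Almost surely, the sequence $(\sigma_n)_{n\ge1}$ converges to a random permuton $\murec_p$, called the recursive separable permuton.
\end{theo}

The proof in \cite[Section 3]{FRL}, which is the only earlier one that we know of, begins by building the limit. It defines a random total order on $[0,1]$, derives from it a random function, and shows that this function preserves the Lebesgue measure and is continuous outside a countable set. It then realizes the chain on the same probability space and compares the two objects through Glivenko--Cantelli estimates. Here, these steps are replaced by one deterministic inequality about a single inflation (Lemma~\ref{lem:convexity}).

\begin{rema}
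Several ideas behind the proof are classical. Read in one coordinate, the count in Lemma~\ref{lem:convexity} is the martingale property of P\'olya's urn. This urn already appears in \cite[Sections 3.1 and 4.1]{FRL}, and it underlies the almost sure limits of growing search trees in \cite{EGW,Grubel}. Following one point, with a double weight on the step that splits it, is the size-biased spine of branching processes \cite{LPP}; see \cite{HR} for its use in proving almost sure convergence. Finally, Lemma~\ref{lem:criterion} is a variant of the usual method of moments (compare \cite[Section 2.1]{BFW}). Our contribution is the observation that convexity handles positions and values together, so that their joint evolution never has to be studied.
\end{rema}

\subsection{Outline of the paper}
Section~\ref{sec:background} contains a standard convergence criterion, and Section~\ref{sec:convergence} proves Theorem~\ref{thm:convergence}. Section~\ref{sec:limit} is a complement, not needed for the theorem, in which we recover the explicit description of $\murec_p$ given in \cite{FRL}.

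\section{Background}
\label{sec:background}

We use three textbook facts.
\begin{itemize}
\item A bounded submartingale converges almost surely \cite[Chapter 11]{Williams}.
\item The probability measures on $[0,1]^2$ form a compact metrizable space for weak convergence \cite[Chapter 1]{Billingsley}. Permutons form a closed subset of it, since taking a marginal is continuous.
\item A subalgebra of $C([0,1]^2)$ that contains the constants and separates points is uniformly dense (the Stone--Weierstrass theorem).
\end{itemize}

For $f\colon[0,1]^2\to\mathbb R$ and a permutation $\tau$ of size $n$, we set
\[
A_f(\tau)=\frac1n\sum_{i=1}^n f\Big(\frac{i}{n+1},\frac{\tau(i)}{n+1}\Big).
\]
Let $\mathcal E$ be the countable family of functions $(x,y)\mapsto e^{ax+by}$, where $a$ and $b$ are nonnegative integers. All of them are convex.

\begin{lemm}\label{lem:criterion}
For each $n\ge1$, let $\tau_n$ be a permutation of size $n$. If $A_f(\tau_n)$ converges for every $f\in\mathcal E$, then $\tau_n$ converges to a permuton.
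\end{lemm}

\begin{proof}
The point $\frac1{n+1}(i,\tau(i))$ lies in the square \eqref{eq:cells}. By uniform continuity, it follows that $\int f\,d\mu_{\tau_n}-A_f(\tau_n)\to0$ for every $f\in\mathcal E$. Hence any two subsequential limits of $(\mu_{\tau_n})$ agree on $\mathcal E$. The span of $\mathcal E$ is dense by the Stone--Weierstrass theorem, so these limits are equal. We conclude by compactness of the set of permutons.
\end{proof}

\section{Convexity and convergence}
\label{sec:convergence}

\subsection{The effect of one inflation}

The denominator $n+1$ in $A_f$ is chosen so that, after rescaling, each point is exactly the barycenter of its possible children.

\begin{lemm}\label{lem:convexity}
Let $f\colon[0,1]^2\to\mathbb R$ be convex, let $\tau$ be a permutation of size $n$, and let $s_1,\dots,s_n$ be any signs. Then
\[
A_f(\tau)\le\frac1n\sum_{k=1}^n A_f(\tau^{k,s_k}).
\]
\end{lemm}

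\begin{proof}
Fix a point $z=(i,\tau(i))$ of $\tau$. Let $L_z$ be the list, with repetitions, of its children in the $n$ permutations $\tau^{1,s_1},\dots,\tau^{n,s_n}$. This list has $n+1$ entries, since $z$ has two children for $k=i$ and one child for each other $k$. Among these entries,
\begin{itemize}
\item exactly $i$ have position $i+1$ (one for each $k\le i$), and the others have position $i$;
\item exactly $\tau(i)$ have value $\tau(i)+1$ (one for each $k$ with $\tau(k)\le\tau(i)$), and the others have value $\tau(i)$.
\end{itemize}
The entries of $L_z$ therefore add up to $(n+1)z+z=(n+2)z$, that is,
\[
\frac{z}{n+1}=\frac1{n+1}\sum_{w\in L_z}\frac{w}{n+2}.
\]
By Jensen's inequality,
\[
f\Big(\frac{z}{n+1}\Big)\le\frac1{n+1}\sum_{w\in L_z}f\Big(\frac{w}{n+2}\Big).
\]
We now average over the $n$ points $z$ of $\tau$. The left-hand side becomes $A_f(\tau)$. The lists $L_z$ together enumerate each point of each $\tau^{k,s_k}$ exactly once, so the right-hand side becomes $\frac1n\sum_k A_f(\tau^{k,s_k})$.
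\end{proof}

For example, the three increasing inflations of $\tau=213$ are $2314$, $3124$ and $2134$. The point $z=(1,2)$ has children $(1,2)$ and $(2,3)$ in the first, $(1,3)$ in the second and $(1,2)$ in the third. Their sum is $(5,10)=5z$.

\subsection{The convergence argument}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
Let $f\in\mathcal E$. Applying Lemma~\ref{lem:convexity} once with all signs $\oplus$ and once with all signs $\ominus$, we get
\begin{align*}
\mathbb E\big[A_f(\sigma_{n+1})\,\big|\,\sigma_1,\dots,\sigma_n\big]
&=\frac pn\sum_{k=1}^nA_f(\sigma_n^{k,\oplus})+\frac{1-p}n\sum_{k=1}^nA_f(\sigma_n^{k,\ominus})\\
&\ge A_f(\sigma_n).
\end{align*}
Thus $(A_f(\sigma_n))_{n\ge1}$ is a submartingale. It is bounded by $\|f\|_\infty$, so it converges almost surely. Since $\mathcal E$ is countable, almost surely this holds for all $f\in\mathcal E$ at once, and then $\sigma_n$ converges to a permuton by Lemma~\ref{lem:criterion}. The limit is measurable, as an almost sure limit of random elements of a compact metrizable space.
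\end{proof}

\begin{rema}
The law of the signs is irrelevant. Let $(\sigma_n)$ start from any permutation and be adapted to a filtration $(\mathcal F_n)$. Assume only that $\sigma_{n+1}$ is one of the two inflations of $\sigma_n$ at a position which is uniform conditionally on $\mathcal F_n$. Choosing each $s_k$ in Lemma~\ref{lem:convexity} so as to minimize $A_f(\sigma_n^{k,s_k})$ shows that $A_f(\sigma_n)$ is still a submartingale. Almost sure convergence thus persists when each sign depends arbitrarily on the past and on the selected point.
\end{rema}

\section{Description of the limit}
\label{sec:limit}

The proof of Theorem~\ref{thm:convergence} is complete. The original proof also provides a formula for the limit, and we now check that this formula can be recovered quickly. The construction and the coupling in this section are those of \cite[Sections 3.2 and 3.5]{FRL}.

Let $(U_j)_{j\ge1}$ be i.i.d.\ uniform variables in $[0,1]$, independent of the signs $(S_j)_{j\ge1}$. We work on the almost sure event that the $U_j$ are distinct, lie in $(0,1)$, and visit each interval $I\subset[0,1]$ with asymptotic frequency equal to its length $|I|$. (The last property follows from the law of large numbers for intervals with rational endpoints.) For $x<y$, take the least $j$ with $U_j\in(x,y]$, and declare $x\prec y$ if $S_j=\oplus$ and $y\prec x$ otherwise. Set
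\[
\phi(x)=\Leb\{y\in[0,1]:y\prec x\}.
\]

Let $K_n$ be the rank of $U_n$ among $U_1,\dots,U_n$. The tuple $(K_1,\dots,K_n)$ encodes bijectively the relative order of $U_1,\dots,U_n$, which is uniform. Hence the $K_n$ are independent and uniform, and we may use them to define $(\sigma_n)$ as in Section~\ref{ssec:model}.

\begin{prop}
With this choice of $(K_n)$, the permuton $\murec_p$ is almost surely the push-forward of $\Leb$ by the map $x\mapsto(x,\phi(x))$.
\end{prop}

\begin{proof}
The numbers $U_1,\dots,U_{m-1}$ cut $[0,1)$ into intervals $I_{m,1},\dots,I_{m,m}$, closed on the left and listed from left to right. We match $I_{m,i}$ with the $i$-th point of $\sigma_m$. Since $U_m$ splits $I_{m,K_m}$, the children of a point correspond to the subintervals of its interval. For $l\ne i$, $x\in I_{m,i}$ and $y\in I_{m,l}$, we have
\[
y\prec x\iff\sigma_m(l)<\sigma_m(i).
\]
This follows by induction on $m$: on both sides, children of distinct parents compare as their parents do, while the two children created at step $m$ compare according to $S_m$. Consequently, $\phi$ maps $I_{m,i}$ into
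\[
J_{m,i}=\big[h_{m,i},\,h_{m,i}+|I_{m,i}|\big],\qquad\text{where } h_{m,i}=\sum_{l:\ \sigma_m(l)<\sigma_m(i)}|I_{m,l}|.
\]
The $U_j$ are dense, so $\Delta_m=\max_i|I_{m,i}|$ tends to $0$. In particular, $\phi$ is a uniform limit of step functions on $[0,1)$, and is measurable.

Fix $m$ and let $n\to\infty$. The descendants in $\sigma_n$ of the $i$-th point of $\sigma_m$ form a block with consecutive positions and consecutive values, and these $m$ blocks are arranged like the points of $\sigma_m$. The $i$-th block has size
\[
1+\#\{j: m\le j<n,\ U_j\in I_{m,i}\}=n|I_{m,i}|+o(n).
\]
Thus $\mu_{\sigma_n}$ is carried by $m$ squares whose corners converge to those of the squares $\overline{I_{m,i}}\times J_{m,i}$, and the limit $\murec_p$ is carried by the union of the latter. Its first marginal is $\Leb$, so the endpoints of the $I_{m,i}$ can be ignored, and $|y-\phi(x)|\le\Delta_m$ for $\murec_p$-almost every $(x,y)$. Letting $m\to\infty$, we find that $\murec_p$ is carried by the graph of $\phi$. Together with its first marginal, this determines $\murec_p$ as claimed.
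\end{proof}

\begin{thebibliography}{10}

\bibitem{Billingsley}
P.~Billingsley, \emph{Convergence of probability measures}, 2nd ed., Wiley, 1999.

\bibitem{BFW}
J.~Borga, V.~F\'eray and P.~Winkler, \emph{Permutons}, preprint, arXiv:2611.12104, 2026.

\bibitem{EGW}
S.~N.~Evans, R.~Gr\"ubel and A.~Wakolbinger, \emph{Trickle-down processes and their boundaries}, Electron. J. Probab. \textbf{17} (2012); arXiv:1010.0453.

\bibitem{FRL}
V.~F\'eray and K.~Rivera-Lopez, \emph{The permuton limit of random recursive separable permutations}, Confluentes Math. \textbf{15} (2023), 45--82; arXiv:2306.04278.

\bibitem{Grubel}
R.~Gr\"ubel, \emph{Search trees: metric aspects and strong limit theorems}, Ann. Appl. Probab. \textbf{24} (2014); arXiv:1209.2546.

\bibitem{HR}
S.~C.~Harris and M.~I.~Roberts, \emph{A strong law of large numbers for branching processes: almost sure spine events}, arXiv:1302.7199, 2013.

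\bibitem{HKMRS}
C.~Hoppen, Y.~Kohayakawa, C.~G.~Moreira, B.~R\'ath and R.~M.~Sampaio, \emph{Limits of permutation sequences}, J. Combin. Theory Ser. B \textbf{103} (2013), 93--113.

\bibitem{LPP}
R.~Lyons, R.~Pemantle and Y.~Peres, \emph{Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes}, Ann. Probab. \textbf{23} (1995), 1125--1138.

\bibitem{Williams}
D.~Williams, \emph{Probability with martingales}, Cambridge University Press, 1991.

\end{thebibliography}

\end{document}
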